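\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}
\newcommand{\z}{\zeta}
\newcommand{\la}{\lambda}
\newcommand{\fl}{f_{\mathrm{left}}}
\newcommand{\fr}{f_{\mathrm{right}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tP}{\widetilde P}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Consistency relations for the function $\omega$]
{Short proofs of the consistency relations for perturbed generalised minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boos and Smirnov established three identities for the function $\omega$ which
is expected to govern the one-point functions of the perturbed Generalised
Minimal Model. We give short proofs of all three. The principal one, the
formula for the shift of $\al$, follows from moving the contour in an explicit
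Mellin integral and inverting a perturbation of rank one.
\end{abstract}

\maketitle

\section{Introduction}

The Generalised Minimal Model of Al.~Zamolodchikov \cite{Z} extends the minimal
models of CFT to continuous values of the central charge and of the dimensions.
Put its $\Phi_{1,3}$-perturbation, with coupling constant $p$, on a cylinder.
A one-point function then depends on a parameter $\al$, which labels the field,
and on the twists $\kappa,\kappa'$ at the two ends. In the fermionic basis the
one-point functions are expected to be determinants built from a single function
$\omega(\z,\xi)$ \cite{JMS,BS0}.

This description is consistent only if $\omega$ obeys certain identities, and
Boos and Smirnov \cite{BS} obtained three of them. Two hold on a finite lattice.
They concern the choice of the kernel defining $\omega$ and the exchange of the
two ends. The third and principal one belongs to the massive scaling limit, and
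expresses the function at $\al+2p$ through the function at $\al$. For equal
twists it is due to Jimbo, Miwa and Smirnov \cite[(9.11)]{JMS}. In that case, as
in the sinh-Gordon version of Negro and Smirnov \cite{NS}, it comes from a
periodicity of the Fourier transform of the kernel.

For unequal twists the derivation in \cite{BS} is long. The function is split
into two parts by means of a resolvent which is not known explicitly. The shift
of this resolvent is described through growing solutions of auxiliary integral
equations. Each part then has its own shift formula, one of which requires a
cancellation of divergent integrals, and further identities are needed to
eliminate the auxiliary functions from the sum.

We show that the periodicity used for equal twists is enough in general. We do
not split the function. Instead, all the Matsubara data under the integrals are
collected into one finite measure, as is done in \cite{BS} for one of the
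auxiliary equations. The remaining kernels are explicit, and the shift changes
them by a residue of rank one. Hence the two functions to be compared differ, up
to an explicit term, by a product of functions of one variable. There is no need
to compute the factors, since they can be read off from the asymptotics.

The lattice identities are treated first. Each follows in a few steps from the
Baxter equation. No result of \cite{BS} is used, and the proof of the shift
formula needs from Sections 2--4 only the definitions.

\section{Preliminaries}

We use the definitions of \cite{BS}. Let $q=e^{\pi i/(p+1)}$ with $p>0$.
Functions of $\z$ are understood as functions of $\log\z$, and their residues
are taken with respect to $d\z^2/\z^2$. We write
$$g^\pm(\z)=g(\z q^{\pm1})\,,\qquad \Delta g=g^+-g^-\,.$$

A Bethe vector of the Matsubara chain of length $\mathbf n$ has a twist and a
spin, $\varkappa=(\kappa,s)$, and $N=\mathbf n/2-s$ roots. Its $Q$-function and
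its transfer-matrix eigenvalue are
$$Q(\z)=\z^{s-\kappa}\prod_{j=1}^N\Bigl(1-\frac{\z^2}{\la_j^2}\Bigr),\qquad
T=A+D\,,\qquad A=\frac{aQ^+}{Q}\,,\quad D=\frac{d\,Q^-}{Q}\,,$$
where $a,d,T$ are polynomials in $\z^2$. A prime marks the same objects for a
second Bethe vector, with data $\varkappa'$. Set
$$\rho=\frac{T'}{T}\,,\qquad h=\frac{Q'}{Q}\,,\qquad
dm(\eta)=\frac1{\rho\,(1+A/D)}\frac{d\eta^2}{\eta^2}
=\frac{D(\eta)}{T'(\eta)}\frac{d\eta^2}{\eta^2}\,.$$
Let $\psi$ be one of the functions
$$\psi_+(\z)=\frac{\z^\al}{\z^2-1}\,,\qquad
\psi_0(\z)=\psi_+(\z)+\tfrac12\z^\al\,,$$
and let $E=\Delta^{-1}\psi$ be a meromorphic solution of $\Delta E=\psi$, the
same for all Bethe vectors. For $\psi_+$ its choice is irrelevant until
Section~5. For $\psi_0$ one adds to it $\frac12\z^\al/(q^\al-q^{-\al})$, which
presupposes $q^{2\al}\ne1$. With $\delta_\z g(\z)=g(\z q)-\rho(\z)g(\z)$ define
\begin{equation}\label{kernels}
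K=\frac{\Delta\psi}{2\pi i}\,,\qquad
\fl(\z,\eta)=\frac{\delta_\z\psi(\z/\eta)}{2\pi i}\,,\qquad
\fr(\eta,\xi)=\delta_\xi\psi(\eta/\xi)\,.
\end{equation}
The function $\omega=\omega(\z,\xi|\varkappa,\varkappa',\al)$ is given by
\begin{equation}\label{omega}
G+K\star G=\fr\,,\qquad
\tfrac14\omega=\delta_\z\delta_\xi E(\z/\xi)-\fl\star G\,.
\end{equation}
Here $K$ is evaluated at the ratio of its two variables, and $\star$ is the
convolution with measure $dm$ over small counterclockwise circles around the
$\la_j$, $\z$ and $\xi$.

Whenever we write $\omega$, the data are understood to be non-degenerate: the
$\la_j^2$ are distinct, $d$, $Q^-$ and $T'$ do not vanish at them, and the
equation for $G$ has a unique solution. The points $\z,\xi$ are generic.

Let us do the integrals. Put $m_j=\res_{\la_j}(D/T')$. Inside the circles $G$
has a single pole, at $\xi$, with residue $-\rho(\xi)$. So the first equation in
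\eqref{omega} says that $T(\xi)G=\Delta\phi$, where
\begin{equation}\label{phi}
\phi(\z)=T(\xi)E\Bigl(\frac\z{q\xi}\Bigr)-T'(\xi)E\Bigl(\frac\z\xi\Bigr)
+D(\xi)\psi\Bigl(\frac\z\xi\Bigr)+\sum_{j=1}^Nc_j\psi\Bigl(\frac\z{\la_j}\Bigr)
\end{equation}
and $c_j=-m_jT(\xi)G(\la_j,\xi)$. It is therefore equivalent to the linear system
\begin{equation}\label{system}
c_j+m_j\Delta\phi(\la_j)=0\,,\qquad j=1,\dots,N\,.
\end{equation}
In the formula for $\frac14\omega$, the first term and the circles around
$\la_j,\xi$ give $\delta_\z\phi/T(\xi)$. The circle around $\z$ gives $-DG/T$.
Thus
\begin{equation}\label{baxter}
\tfrac14T(\z)T(\xi)\,\omega(\z,\xi)=\cB\phi(\z)\,,\qquad
\cB g=Ag^++Dg^--T'g\,.
\end{equation}
Since $\cB g=Tg^+-T'g-D\Delta g$, we have
\begin{equation}\label{resB}
\res_{\la_j}\cB g=-T'(\la_j)\bigl(\res_{\la_j}g+m_j\Delta g(\la_j)\bigr)
\end{equation}
if $g$ has at most a simple pole at $\la_j$ and $g^\pm$ are regular there. So
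\eqref{system} means precisely that $\cB\phi$ is regular at all $\la_j$. Notice
also that $\cB h=0$ is the Baxter equation for $Q'$.

The function $\phi$ is a one-variable form of the master function of Boos and
G\"ohmann \cite{BG2}, see also \cite[Section 2.3]{AB}.

\section{Choice of $\psi$}

The first identity of \cite{BS} extends a result of \cite{BG1} to unequal spins.
The idea of pairing the solution with $h$ comes from these papers.

\emph{The kernels $\psi_0$ and $\psi_+$ define the same function $\omega$ if}
\begin{equation}\label{domain}
\al=\kappa'-\kappa-s'+s\,,\qquad s'\ge s\,.
\end{equation}

Let $\phi$ solve \eqref{system} for $\psi=\psi_+$. By \eqref{phi},
\begin{align*}
\Delta\phi(\z)={}&A(\xi)\psi\Bigl(\frac\z{q\xi}\Bigr)
+D(\xi)\psi\Bigl(\frac{q\z}\xi\Bigr)-T'(\xi)\psi\Bigl(\frac\z\xi\Bigr)\\
&+\sum_jc_j\Bigl(\psi\Bigl(\frac{q\z}{\la_j}\Bigr)
-\psi\Bigl(\frac\z{q\la_j}\Bigr)\Bigr).
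\end{align*}
Under \eqref{domain} the product $h\Delta\phi$ is rational in $\z^2$, finite at
$0$, and zero at $\infty$. Its residues at $\xi,\xi q^{\pm1}$ add up to
$\cB h(\xi)=0$. The $j$-th term of the sum contributes $-c_j\Delta h(\la_j)$ from
the points $\la_jq^{\pm1}$. By \eqref{resB} for $g=h$ and by \eqref{system}, the
residue at $\la_j$ is
$$-m_j\Delta h(\la_j)\Delta\phi(\la_j)=c_j\Delta h(\la_j)\,.$$
All these residues cancel, so $(h\Delta\phi)(0)=0$.

Now replace $\psi_+$ by $\psi_0$ in \eqref{phi}, keeping the $c_j$. This adds to
$\phi$ a term $C\z^\al$. As $\psi_+\sim-\z^\al$ and $h\sim\z^{-\al}$ at the
origin, we have $(q^\al-q^{-\al})C=-\frac12(h\Delta\phi)(0)=0$. Hence the same
$\phi$ solves \eqref{system} for $\psi_0$, and \eqref{baxter} gives the same
$\omega$.

\section{Exchange of $\varkappa$ and $\varkappa'$}

The second identity was observed numerically in \cite{BS0} and proved in
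\cite{BS}.

\emph{For $\psi=\psi_+$ and arbitrary $\al,\varkappa,\varkappa'$ one has}
\begin{equation}\label{sym}
\omega(\z,\xi|\varkappa,\varkappa',\al)
=\rho(\z)\rho(\xi)\,\omega(\z,\xi|\varkappa',\varkappa,\al)\,.
\end{equation}

Let $\phi'$ and $\cB'$ be obtained from $\phi$ and $\cB$ by exchanging the two
Bethe vectors. By \eqref{baxter} we have to show that $\cB\phi=\cB'\phi'$. Leave
the coefficients $c_j,c'_j$ free for the moment, and put
$$W=QQ'^-(\phi+\phi'^-)-Q'Q^-(\phi'+\phi^-)\,.$$
Substituting the Baxter equations for $TQ$ and $T'Q'$ one finds
\begin{equation}\label{green}
QQ'(\cB\phi-\cB'\phi')=aW^+-d\,W\,.
\end{equation}
The function $E$ drops out of $W$, because
$$\phi+\phi'^-=D(\xi)\psi\Bigl(\frac\z\xi\Bigr)
-A'(\xi)\psi\Bigl(\frac\z{q\xi}\Bigr)
+\sum_jc_j\psi\Bigl(\frac\z{\la_j}\Bigr)
+\sum_jc'_j\psi\Bigl(\frac\z{q\la'_j}\Bigr).$$
After multiplication by $QQ'^-$ only the poles at $\xi$ and $q\xi$ remain. Their
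residues are $d(\xi)Q^-(\xi)Q'^-(\xi)$ and $-a(\xi)Q^+(\xi)Q'^+(\xi)$. These are
symmetric in the two vectors and cancel in $W$. So $W$ is
$\z^{\al+s-\kappa+s'-\kappa'}$ times a polynomial in $\z^2$ of degree less than
$N+N'$, and $W=0$ is a system of $N+N'$ linear equations for the $N+N'$ unknowns
$c_j,c'_j$.

Suppose first that $Q$ and $Q'$ have no common root. If $W=0$, then
$\cB\phi=\cB'\phi'$ by \eqref{green}. The right hand side is regular at the
$\la_j$ and the left hand side at the $\la'_j$. So $c$ and $c'$ solve their
respective systems \eqref{system}, and \eqref{sym} follows. It remains to see
that $W=0$ has a solution. Delete the three $\xi$-dependent terms from $\phi$ and
$\phi'$. The same argument shows that a solution of the homogeneous system $W=0$
solves the two homogeneous systems \eqref{system}, and hence vanishes. Thus our
square system is non-degenerate, as required.

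If there are $n_0$ common roots, \eqref{green} shows that $aW^+-d\,W$ vanishes at
each such root $\la$ for all $c,c'$. These are $n_0$ independent constraints on
the polynomial, since they involve its values at $2n_0\le N+N'$ distinct points
and $d(\la)\neq0$. Adding to $W=0$ the $n_0$ equations $\res_\la\cB\phi=0$ we get
a square system again, and the preceding argument applies to it.

\section{Shift $\al\to\al+2p$}

We pass to the scaling limit. Set
$$Z=\z^{p+1},\quad X=\xi^{p+1},\quad R(Z)=\rho(\z),\quad
\Psi(Z)=\tfrac2{p+1}\psi_+(\z)\,,$$
so that $\delta_Zg(Z)=g(Ze^{\pi i})-R(Z)g(Z)$. From now on $K,\fl,\fr$ are given
by \eqref{kernels} with $\Psi$ in place of $\psi$. Write
$t_k=\frac12\cot\frac\pi2(\al+k(p+1))$. We work in the region
\begin{equation}\label{range}
0<p<1\,,\qquad 0<\al<2-2p\,,\qquad \al+p\ne1\,.
\end{equation}
It covers the region $0<p<\frac12$, $0<\al<1$ of \cite{BS}, except for the line
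$\al+p=1$, where $t_1$ is infinite and the shift formula is not defined.

The function $E=\Delta^{-1}\Psi$ is fixed by
\begin{equation}\label{E}
E(Z)=\frac1{4\pi i}\,\mathrm{PV}\!\int_0^\infty
\frac{Z-S}{Z+S}\,\Psi(S)\frac{dS}S\,,\qquad |\arg Z|<\pi\,.
\end{equation}
Turning the ray of integration continues $E$ to $|\arg Z|<2\pi$. There it has
finite opposite limits at $0$ and $\infty$, and its only poles are
$e^{\pm\pi i}$, with residues $\pm\frac12$ with respect to $dZ/Z$.

Let $\Gamma$ consist of the three rays $\arg S=0,\pm\epsilon$, with a small
$\epsilon\in(0,\pi p/2)$. This is the prescription $\pm i0$ of \cite{BS}. The
points $Z\neq X$ have arguments in $(-\pi+\epsilon,-\epsilon)$, and limits in
them are taken along rays. The convolution is $f\star g=f*g-f\circ g$, where
$$f*g=\sum_\pm\int_0^{\infty e^{\pm i\epsilon}}
\frac{f(S)g(S)}{1+\mathfrak A(S)^{\mp1}}\frac{dS}{SR(S)}\,,\qquad
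f\circ g=\int_0^\infty f(S)g(S)\frac{dS}{SR(S)}\,,$$
and $\mathfrak A$ is the solution of the Destri--de Vega equation. We need only
the following properties of these data, which are part of the setting of
\cite{BS}. The weights are continuous, $1/(1+\mathfrak A^{\mp1})$ decays rapidly
at both ends of its ray, and along the rays in question
\begin{equation}\label{R}
R(Z)=1+\varDelta I_1Z^{-1}+o(Z^{-1})\ \ (Z\to\infty),\qquad
R(Z)=1+\varDelta\bar I_1Z+o(Z)\ \ (Z\to0).
\end{equation}

The scaled function is defined by
\begin{equation}\label{Omega}
G+K\star G=\fr\,,\qquad
\Omega(Z,X|\al)=\fl\star G-\delta_Z\delta_XE(Z/X)\,,
\end{equation}
provided that $1+K\star{}$ is invertible on the bounded continuous functions on
$\Gamma$. The overall sign, opposite to that in \eqref{omega}, is explained at
the end of the section. The leading asymptotic coefficients are
\begin{gather}
\Omega_1(X|\al)=\lim_{Z\to\infty}Z\,\Omega(Z,X|\al)\,,\qquad
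\Omega_{1,-1}(\al)=\lim_{X\to0}X^{-1}\Omega_1(X|\al)\,,\label{limits}\\
\Omega_{-1}(Z|2-\al)=\lim_{X\to0}X^{-1}\Omega(X,Z|2-\al)\,.\notag
\end{gather}
Introduce also
\begin{align*}
\Xi(Z,X|\al)=\frac1{2i}\Bigl\{&2t_1\frac XZ(1+R(Z))(1+R(X))\\
&-\Bigl(t_0+t_2\frac{X^2}{Z^2}\Bigr)(1-R(Z))(1-R(X))\Bigr\}.
\end{align*}
By \eqref{R}, the limit of $Z\Xi$ as $Z\to\infty$, the limit of $\Xi/X$ as
$X\to0$, and the iterated limit of $Z\Xi/X$ are respectively
\begin{align*}
\Xi(X|\al)&=\tfrac1{2i}\bigl(4t_1X(1+R(X))+t_0\varDelta I_1(1-R(X))\bigr),\\
\Xi^\dag(Z|\al)&=\tfrac1{2i}\bigl(4t_1Z^{-1}(1+R(Z))
+t_0\varDelta\bar I_1(1-R(Z))\bigr),\\
\Xi(\al)&=\tfrac1{2i}\bigl(8t_1-t_0\varDelta I_1\varDelta\bar I_1\bigr).
\end{align*}

Here is the main statement. \emph{Assume \eqref{range}, and let $\Omega$ be
defined at $\al$ and at $\al+2p$. Then the three limits \eqref{limits} exist,
$\Omega_{1,-1}(\al)+\Xi(\al)\ne0$, and}
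\begin{align}
&\Bigl(\frac XZ\Bigr)^2\Omega(Z,X|\al+2p)-\Omega(Z,X|\al)\label{shift}\\
&\quad+\frac{\bigl(\Omega_{-1}(Z|2-\al)+\Xi^\dag(Z|\al)\bigr)
\bigl(\Omega_1(X|\al)+\Xi(X|\al)\bigr)}{\Omega_{1,-1}(\al)+\Xi(\al)}
=\Xi(Z,X|\al)\,.\notag
\end{align}
The proof has three steps.

\medskip\noindent
1. \emph{Explicit kernels.}
Write $f\star g=f\bullet g-f\cdot g$, where
$$f\cdot g=\int_0^\infty fg\,\frac{dS}S\,,\qquad
f\bullet g=f*g+\int_0^\infty fg\Bigl(1-\frac1R\Bigr)\frac{dS}S
=\int_\Gamma fg\,d\sigma\,.$$
The measure $\sigma$ does not depend on $\al$, and by \eqref{R} it has finite
total variation. Nothing else about it will be used.

The convolution ``$\,\cdot\,$'' is diagonalised by the Mellin transform. For any
kernel, let $Y$ be the ratio of its first variable to its second. We say that
the kernel has symbol $\hat g$ if it equals
$\frac1{2\pi i}\int_{-i\infty}^{i\infty}\hat g(k)Y^kdk$. Put
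$$u=e^{\pi ik}\,,\qquad v=e^{\pi i(\al-pk)}\,.$$
The symbols of $\Psi$ in the sectors $0<\arg Y<\pi(p+1)$ and
$-\pi(p+1)<\arg Y<0$ are $2\pi iv/(u-v)$ and $2\pi iu/(u-v)$. Indeed, the second
exceeds the first by $2\pi i$ because of the pole at $Y=1$, and their ratio is
$v/u$ because $\Psi(Ye^{\pi i(p+1)})=e^{\pi i\al}\Psi(Y)$. Hence
$$1-\hat K=\frac{(1+u)(1-v)}{u-v}\,,\quad
\hat f_{\mathrm{left}}=\frac{u(v-R(Z))}{u-v}\,,\quad
\hat f_{\mathrm{right}}=2\pi i\,\frac{1-vR(X)}{u-v}\,.$$
The principal value in \eqref{E} averages the two symbols of $\Psi$, and
$\frac12\frac{Y-1}{Y+1}$ has symbol $\pi/\sin\pi k$, with a principal value at
$k=0$. With the same prescription, for $|\arg Y|<\pi$,
\begin{equation}\label{Ehat}
\hat E=\frac{\pi i\,(u+v)}{(u-v)(u-u^{-1})}=\frac{\pi i\,t_{-k}}{\sin\pi k}\,.
\end{equation}

The function $1-\hat K$ has no zeros in a strip around the imaginary axis. So
the kernel $V_{11}$ with symbol $\hat K/(1-\hat K)$ decays like a power at $0$
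and $\infty$, and $1+V_{11}\cdot{}$ is the inverse of $1-K\cdot{}$. Set
$$V_{10}=\fr+V_{11}\cdot\fr\,,\quad V_{01}=\fl+\fl\cdot V_{11}\,,\quad
V_{00}=\delta_Z\delta_XE+\fl\cdot V_{10}\,.$$
The index $1$ stands for a variable on $\Gamma$. The index $0$ stands for $Z$ on
the left and for $X$ on the right. The equation for $G$ becomes
$G+V_{11}\bullet G=V_{10}$. It gives
$\fl\star G=V_{01}\bullet G-\fl\cdot V_{10}$, and therefore
\begin{equation}\label{schur}
-\Omega=[V]\,,\qquad\text{where}\quad
[V]=V_{00}-V_{01}\bullet(1+V_{11}\bullet)^{-1}V_{10}\,.
\end{equation}
Apart from the term $\delta_Z\delta_XE$, the matrix $V=V(\al)$ has the symbol
\begin{equation}\label{symbol}
\frac1{(1+u)(1-v)}
\begin{pmatrix}
2\pi i\,\dfrac{u(v-R(Z))(1-vR(X))}{u-v}&\ u(v-R(Z))\\[10pt]
2\pi i\,(1-vR(X))&uv-1
\end{pmatrix}.
\end{equation}
We have $|u|=e^{-\pi\operatorname{Im}k}$ and $|v|=e^{\pi p\operatorname{Im}k}$.
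So the Mellin integrands of the entries $00$, $01$, $10$, $11$ decay
exponentially along vertical lines when $\arg Y$ lies in $(-\pi,\pi)$,
$(-\pi,0)$, $(0,\pi)$, $(-\pi p,\pi p)$ respectively. Our conventions ensure
this. In particular, the four integrals are bounded as long as the variables
stay on fixed rays and $R(Z),R(X)$ stay bounded.

\medskip\noindent
2. \emph{Moving the contour.}
Both $u$ and $v$ are invariant under $(k,\al)\to(k+2,\al+2p)$. Hence
$Y^{-2}V(\al+2p)$ is given by the same integrals as $V(\al)$, taken along
$\operatorname{Re}k=-2$. The difference $V(\al)-Y^{-2}V(\al+2p)$ is the sum of
the residues in the strip $-2\le\operatorname{Re}k\le0$, those on the boundary
being counted with weight $\frac12$. By \eqref{range}, in this strip $v\ne1$,
and $u=v$ only at the interior point $k_0=(\al-2)/(p+1)\ne-1$.

The poles of \eqref{Ehat} at $k=0,-1,-2$ give
$\frac1{2i}(2t_1Y^{-1}-t_0-t_2Y^{-2})$. The resulting identity for $E$ continues
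to $|\arg Y|<2\pi$, so we may apply $\delta_Z\delta_X$ to it. This operator
commutes with $Y^{-2}$ and multiplies $Y^k$ by $(u-R(Z))(u^{-1}-R(X))$. The three
poles thus contribute exactly $\Xi(Z,X|\al)$.

The point $k_0$ contributes nothing. Indeed, at $v=u$ the coefficients of
$1/(u-v)$ coming from $\delta_Z\delta_XE$ and from the entry $00$ of
\eqref{symbol} are opposite, namely $\pm2\pi i\,u(u-R(Z))(1-uR(X))/(u^2-1)$.

There remains the pole of \eqref{symbol} at $k=-1$. At this point $u=-1$, and
$v$ equals $w=e^{\pi i(\al+p)}\ne\pm1$. The residue is the rank one matrix
$-b\binom{l}{1}(r,\,1)$, where
$$b=\frac{w+1}{\pi i\,(w-1)}\,,\qquad l(Z)=\frac{w-R(Z)}{w+1}\,,\qquad
r(X)=2\pi i\,\frac{wR(X)-1}{w+1}\,.$$
Put $P=YV(\al)$ and $\tP=Y^{-1}V(\al+2p)$, each entry with its own $Y$. We have
proved that
\begin{equation}\label{rankone}
P=\tP-b\begin{pmatrix}l(Z)\\1\end{pmatrix}\begin{pmatrix}r(X)&1\end{pmatrix}
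+\frac ZX\,\Xi(Z,X|\al)\begin{pmatrix}1&0\\0&0\end{pmatrix}.
\end{equation}
Consider the entries $01$, $10$, $11$. By step~1, those of $P$ are $O(Y)$ and
those of $\tP$ are $O(Y^{-1})$. By \eqref{rankone} their differences are bounded,
so all of them are bounded. Moreover, $\tP_{00}$ and $\tP_{01}$ tend to zero
pointwise as $Z\to\infty$, and so do $\tP_{00}$ and $\tP_{10}$ as $X\to0$.

\medskip\noindent
3. \emph{Factorisation.}
Recall Fredholm's theorem \cite{F} for bounded kernels and a finite measure. The
operator $1+V_{11}\bullet{}$ is invertible if and only if
$$\mathcal D=\sum_{n\ge0}\frac1{n!}\int_{\Gamma^n}
\det\bigl(V_{11}(S_i,S_j)\bigr)_{i,j=1}^n\,d\sigma(S_1)\cdots d\sigma(S_n)\ne0\,.$$
In that case its resolvent kernel is bounded, and $\mathcal D\,[V]$ is the first
minor. This is the same series with each determinant bordered by the row
$V_{01}(Z,S_j)$, the column $V_{10}(S_i,X)$ and the corner $V_{00}(Z,X)$.

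The factors $Y^{\pm1}$ do not change $\mathcal D$, and they multiply the bordered
determinants by $(Z/X)^{\pm1}$. Hence $1+P_{11}\bullet{}$ and
$1+\tP_{11}\bullet{}$ are invertible, and
$$[P]=-\frac ZX\,\Omega(Z,X|\al)\,,\qquad[\tP]=-\frac XZ\,\Omega(Z,X|\al+2p)\,.$$
Next, $\al\to2-\al$ turns $\Psi(Y)$ into $-\Psi(1/Y)$ and $E(Y)$ into $E(1/Y)$.
Combined with $Z\leftrightarrow X$, it transposes all the determinants, up to
reciprocal factors in the bordering row and column. So
$\Omega(X,Z|2-\al)=\Omega(Z,X|\al)$.

Write $\langle f,g\rangle=f\bullet(1+\tP_{11}\bullet)^{-1}g$ and
$\tau=1-b\langle1,1\rangle$. Since $P_{11}=\tP_{11}-b$, the invertible operator
$(1+P_{11}\bullet)(1+\tP_{11}\bullet)^{-1}$ sends the constant function $1$ to
$\tau$. Thus $\tau\ne0$, and the usual inversion of a rank one perturbation (the
Sherman--Morrison formula) reads
$$f\bullet(1+P_{11}\bullet)^{-1}g
=\langle f,g\rangle+\frac b\tau\langle f,1\rangle\langle1,g\rangle\,.$$
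Apply it to $f=\tP_{01}-bl$ and $g=\tP_{10}-br$. With \eqref{rankone} this gives
$[P]=[\tP]+\frac ZX\Xi-\frac b\tau LM$, where
$$L(Z)=l(Z)-\langle\tP_{01},1\rangle\,,\qquad
M(X)=r(X)-\langle1,\tP_{10}\rangle\,.$$
In other words,
\begin{equation}\label{factor}
\frac ZX\bigl(\Omega(Z,X|\al)+\Xi(Z,X|\al)\bigr)-\frac XZ\,\Omega(Z,X|\al+2p)
=\frac b\tau\,L(Z)M(X)\,.
\end{equation}
Now let $Z\to\infty$ or $X\to0$. By step~2 and dominated convergence, the term
$[\tP]$ on the left disappears, while $L$ and $M$ have the non-zero limits
$L(\infty)=\frac{w-1}{w+1}$ and $M(0)=2\pi i\frac{w-1}{w+1}$. So the limits
\eqref{limits} exist, and
\begin{align*}
X^{-1}\bigl(\Omega_1(X|\al)+\Xi(X|\al)\bigr)&=\tfrac b\tau\,L(\infty)M(X)\,,\\
Z\bigl(\Omega_{-1}(Z|2-\al)+\Xi^\dag(Z|\al)\bigr)&=\tfrac b\tau\,L(Z)M(0)\,,\\
\Omega_{1,-1}(\al)+\Xi(\al)&=\tfrac b\tau\,L(\infty)M(0)\ne0\,.
\end{align*}
The product of the first two lines divided by the third is the right hand side
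of \eqref{factor}. This proves \eqref{shift}.

\medskip
We end by matching \eqref{Omega} with the split expressions of \cite{BS}. The
proof above does not depend on this comparison. Let
$\mathcal R=(1-K\circ)^{-1}K$ and $F_\al=(1-K\circ)^{-1}\fr$. Then
$G+\mathcal R*G=F_\al$ and $\Omega=\Omega^{(1)}+\Omega^{(2)}$, where
\begin{gather*}
\Omega^{(1)}=(\fl+\fl\circ\mathcal R)*G=-\frac1{2\pi i}F_{2-\al}(\,\cdot\,,Z)*G\,,\\
\Omega^{(2)}=-\delta_Z\Phi\,,\qquad
\Phi(Z)=\delta_XE(Z/X)+\frac1{2\pi i}\,\Psi\circ F_\al\,.
\end{gather*}
On the sheet $|\arg Z|\le\pi$ the function $\Phi$ jumps by $F_\al/R$ across the
positive axis. By the equation for $F_\al$, it jumps by $F_\al$ across the
negative axis. It has residues $-\frac12$ at $X$ and $-\frac12R(X)$ at $-X$, and
opposite limits at $0$ and $\infty$. By Liouville's theorem,
$$\Phi=\frac1{4\pi i}\,C\circ F_\al-\frac14C(Z,X)\,,\qquad
C(Z,S)=\frac{Z+S}{Z-S}+R(S)\frac{Z-S}{Z+S}\,.$$
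So $\Omega^{(2)}=U-\frac1{\pi i}U\circ F_\al$ with $U=\frac14\delta_ZC$. These
are the expressions for $\Omega^{(1)}$ and $\Omega^{(2)}$ from which
\eqref{shift} is derived in \cite{BS}. They correspond to the normalisation
$\Omega=-\omega/(2(p+1))$, although $\Omega$ is first introduced there with a
plus sign. With the plus sign, \eqref{shift} holds after changing the signs of
all four quantities $\Xi$.

\section{Conclusion}

On the lattice, $\omega$ is obtained by applying a Baxter operator to one
function $\phi$. The choice of $\psi$ is then settled by a sum of residues, and
the symmetry \eqref{sym} by a count of linear equations.

In the scaling limit, the shift formula expresses the factorisation
\eqref{factor}. The term $\Xi$ comes from the poles of the symbol of
$\Delta^{-1}$, and the fraction from the residue at $k=-1$. The Matsubara data
enter only through the finiteness of $\sigma$ and the leading asymptotics of $R$.
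The same argument shows that the coefficients in \eqref{shift} exist and that its
denominator does not vanish.

\end{document}
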